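\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ii}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\Bup}{\mathbf B^{up}}
\newcommand{\Bcan}{\mathbf B^{can}}
\newcommand{\dop}{\partial_i^{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\frm}[2]{\llparenthesis #1,#2\rrparenthesis}

\begin{document}

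\title[Quantum Schubert cells and a formula for $T_i$]
{Canonical bases of quantum Schubert cells\\ from a formula for Lusztig's symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main results of Berenstein and Greenstein on
the canonical bases $\mathbf B(w)$ of quantum Schubert cells, for all
symmetrizable Kac--Moody algebras. For this purpose we show that $x$ and its
image $T_i(x)$ under a modified Lusztig symmetry are the right and the left
top derivatives of a single element. It follows at once that $T_i$ is
compatible with the upper global basis $\mathbf B^{up}$. One induction then
constructs $\mathbf B(w)$ inside $\mathbf B^{up}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix a symmetrizable Kac--Moody algebra $\lie g=\lie b^-\oplus\lie n^+$ with
Weyl group $W$, and abbreviate $U^+=U_q(\lie n^+)$. The quantum Schubert cell
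attached to $w\in W$ is
\[
U_q(w)=T_w(U_q(\lie b^-))\cap U^+,
\]
where $T_w$ is the modified Lusztig symmetry (the notation is explained in
Section~\ref{sec:def}). Kimura \cite{Kim} showed that $U_q(w)$ is spanned by a
part of the upper global basis $\Bup$. Berenstein and Greenstein \cite{BG}
constructed this part by an elementary method and determined how the $T_w$ act
on it. We reprove their main results in two steps:
\begin{itemize}
\item we express $T_i$ through two quasi-derivations whose top powers preserve
$\Bup$;
\item we build the basis of $U_q(w)$ inside $\Bup$, one letter of a reduced
word at a time.
\end{itemize}

For homogeneous $x,y$ put $x\circ y=q^{\frac12(\deg x,\deg y)}xy$. This extends
to an associative product. Given a reduced word $\ii=(i_1,\dots,i_m)\in R(w)$
and $\ba\in\ZZ_{\ge0}^m$, set
\[
X_{\ii,k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k}),\qquad
X_\ii^{\ba}=X_{\ii,1}^{a_1}\circ\cdots\circ X_{\ii,m}^{a_m},
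\]
where the powers are ordinary ones. Let $\A=\ZZ[q^{\pm\frac12}]$ and let
$U^\A(w)$ be the $\A$-algebra generated by the $X_{\ii,k}$. The next four
statements are Theorems~1.1 and~1.2, Corollary~1.3 and Theorem~1.5 of \cite{BG}.

\begin{theorem}\label{thm:exist}
The algebra $U^\A(w)$ does not depend on $\ii$, and the $X_\ii^\ba$ form an
$\A$-basis of it. For each $\ba$, exactly one element
$b_{\ii,\ba}\in U^\A(w)$ satisfies
\[
\overline{b_{\ii,\ba}}=b_{\ii,\ba},\qquad
b_{\ii,\ba}-X_\ii^\ba\in\sum_{\ba'\ne\ba}q^{-1}\ZZ[q^{-1}]X_\ii^{\ba'}.
\]
\end{theorem}

\begin{theorem}\label{thm:incl}
All the $b_{\ii,\ba}$ belong to $\Bup$.
\end{theorem}

\begin{corollary}\label{cor:kim}
The set $\mathbf B(w)=\{b_{\ii,\ba}:\ba\in\ZZ_{\ge0}^m\}$ is a basis of
$U_q(w)$. It equals $\Bup\cap U_q(w)$, and so does not depend on $\ii$.
\end{corollary}

\begin{theorem}\label{thm:Tw}
If $\ell(ww')=\ell(w)+\ell(w')$, then $\mathbf B(ww')$ contains both
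$\mathbf B(w)$ and $T_w(\mathbf B(w'))$.
\end{theorem}

We prove these statements in \S\ref{subs:main}. They rest on the following
result, which is \cite[Theorem~1.7]{BG} and carries most of the difficulty.
Write $U_i=U^+\cap T_i^{-1}(U^+)$.

\begin{theorem}\label{thm:Ti}
$T_i(\Bup\cap U_i)\subset\Bup$ for every $i\in I$.
\end{theorem}

In \S\ref{subs:pfTi} we deduce it in a few lines from the formula below, which
is our main tool. Here $\partial_i$ and $\dop$ are the right and left
quasi-derivations of $U^+$.

\begin{theorem}\label{thm:formula}
Let $x\in U_i$ be homogeneous of degree $\gamma$. For all sufficiently large
$p$, and $n=p+(\alpha_i^\vee,\gamma)$, there is a unique
$y\in U^+_{\gamma+p\alpha_i}$ such that $\partial_i^{(p)}(y)=x$ and
$(\dop)^{n+1}(y)=0$. For this element,
\[
T_i(x)=(\dop)^{(n)}(y).
\]
\end{theorem}

Theorem~\ref{thm:formula} is proved in \S\ref{subs:lifts}. The point is that
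the elements $y$ can be multiplied, so it is enough to exhibit them for
generators of $U_i$.

\begin{remark}
The proof in \cite{BG} passes through decorated algebras, a symmetry of quantum
Clebsch--Gordan coefficients, the invariance under $T_i$ of a lattice and of a
bilinear form, and the determination of a sign. It then uses straightening
relations and Lusztig's Lemma. Kimura's approach uses crystal bases and the
theorems of Saito \cite{S} and Lusztig \cite{L96}. We need none of these
ingredients, and no modules. Our only inputs are the basic properties of $T_i$
and of the canonical basis from Lusztig's book \cite{L} that are listed in
Section~\ref{sec:def}. None of them involves the action of $T_i$ on the
canonical basis.
\end{remark}

\begin{remark}
The closest earlier results are the following.
\begin{enumerate}[(a)]
\item Lusztig \cite[Theorem~1.2]{L96} proved the counterpart of
Theorem~\ref{thm:Ti} for projections of the canonical basis. Together with the
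invariance of the form \cite[38.2.1]{L}, it gives Theorem~\ref{thm:Ti}. Baumann
\cite{Ba} proved the analogue for the semicanonical basis. Baumann, Kamnitzer
and Knutson \cite[Theorem~3.3]{BKK} proved it, at $q=1$ and in finite type, for
every biperfect basis. Thus it was already known in that setting that
compatibility with left and right derivations is enough.
\item At the level of crystals, Theorem~\ref{thm:formula} becomes a known way
of computing Saito's reflection \cite{S}: apply a Kashiwara operator many times
on one side, then remove as much as possible on the other. For basis elements,
Lemma~\ref{lem:ineq} is one of the conditions in the Kashiwara--Saito
characterization of $B(\infty)$ \cite{KS}, in the form given by Tingley and
Webster \cite[Proposition~1.4]{TW}.
\item Lemma~\ref{lem:span} is known; see \cite[Proposition~2.3]{BCP},
\cite[Proposition~2.10]{T} and \cite{Kim2}. Lemma~\ref{lem:step} is a special
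case of a multiplication formula of Kashiwara and Oya, recalled in
\cite[\S2.2]{Kim2}. We include short proofs of both. Lexicographically
triangular expansions like that of Proposition~\ref{prop:main} appear in
\cite{Kim,Kim2}.
\end{enumerate}
\end{remark}

\section{Definition and properties of \texorpdfstring{$\Bup$}{Bup}}\label{sec:def}

This section restates standard material in the normalization of \cite{BG}.

\subsection{Preliminaries}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix, let $Q\supset Q^+$ be the root
lattice and its positive cone, and let $(\alpha_i,\alpha_j)=d_ia_{ij}$ be the
$W$-invariant symmetric form. Put
$(\alpha_i^\vee,\gamma)=d_i^{-1}(\alpha_i,\gamma)$ and $q_i=q^{d_i}$. The
$\mathbb Q(q^{\frac12})$-algebra $U_q(\lie g)$ has generators
$E_i,F_i,K_i^{\pm1}$ and is graded by $Q$. Set
$E_i^{\la n\ra}=E_i^n/\prod_{t=1}^n(q_i^t-q_i^{-t})$, and likewise for $F_i$.
The generators are scaled so that $E_i^{\la1\ra}$, $-F_i^{\la1\ra}$, $K_i$ are
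the elements $E_i$, $F_i$, $\tilde K_i$ of \cite{L}, with parameter $q$.

The $E_i$ generate $U^+$, and the $F_i,K_i^{\pm1}$ generate $U_q(\lie b^-)$.
Multiplication $U_q(\lie b^-)\otimes U^+\to U_q(\lie g)$ is bijective
\cite[3.2.5]{L}. The bar denotes the anti-involution of $U_q(\lie g)$ that fixes
$E_i,F_i,K_i$ and inverts $q^{\frac12}$. The star denotes the linear
anti-involution of $U^+$ that fixes the $E_i$. We write
$\mm=q^{-1}\ZZ[q^{-1}]$ and $\widehat\mm=q^{-1}\ZZ[[q^{-1}]]$. The only
bar-invariant element of $\mm$ is $0$.

Whenever $i\in I$ is fixed, we abbreviate
\[
v=q_i,\qquad [s]=\frac{v^s-v^{-s}}{v-v^{-1}},\qquad
|x|=(\alpha_i^\vee,\deg x)\quad\text{for homogeneous }x.
\]

\subsection{Quasi-derivations}
The linear operator $\partial_i$ on $U^+$ is determined by
\[
\partial_i(E_j)=\delta_{ij},\qquad
\partial_i(xy)=v^{\frac12|y|}\partial_i(x)y+v^{-\frac12|x|}x\partial_i(y).
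\]
In terms of \cite[1.2.13]{L}, we have
$\partial_i(x)=v^{1-\frac12|x|}(v-v^{-1})^{-1}r_i(x)$. The displayed rule shows
that $\partial_i$ commutes with the bar. Put $\dop(x)=\partial_i(x^*)^*$,
$\partial_i^{(n)}=\partial_i^n/[n]!$ and $(\dop)^{(n)}=(\dop)^n/[n]!$. The
$q$-binomial theorem gives
\begin{equation}\label{eq:leib}
\begin{aligned}
\partial_i^{(n)}(xy)&=\sum_{r+s=n}v^{\frac12(r|y|-s|x|)}
\partial_i^{(r)}(x)\,\partial_i^{(s)}(y),\\
(\dop)^{(n)}(xy)&=\sum_{r+s=n}v^{\frac12(s|x|-r|y|)}
(\dop)^{(r)}(x)\,(\dop)^{(s)}(y).
\end{aligned}
\end{equation}
In particular, $\partial_i^{(n)}(E_i^n)=(\dop)^{(n)}(E_i^n)=1$. For $x\ne0$ let
$\ell_i(x)$ be the largest $n\ge0$ with $\partial_i^n(x)\ne0$, and let
$\ell_i^{op}(x)=\ell_i(x^*)$.

\subsection{Modified Lusztig symmetries}
Fix $i$. For $j\ne i$, $h=-a_{ij}$ and $0\le k\le h$, set
\begin{equation}\label{eq:gen}
E_{j,k}=\sum_{r+s=k}(-1)^rv^{\frac12(s-r)(h-k+1)}E_i^{\la r\ra}E_jE_i^{\la s\ra},
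\end{equation}
and define $F_{j,k}$ by the same formula with $F$ in place of $E$. The
automorphism $T_i$ of \cite{BG0,BG} is given by
\begin{gather*}
T_i(E_i)=v^{-1}K_i^{-1}F_i,\qquad T_i(F_i)=v^{-1}K_iE_i,\qquad T_i(K_i)=K_i^{-1},\\
T_i(E_j)=E_{j,h},\qquad T_i(F_j)=F_{j,h},\qquad T_i(K_j)=K_jK_i^{h}.
\end{gather*}
Equivalently, $T_i(x)=v^{-\frac12|x|}T'_{i,-1}(x)$ in the notation of
\cite[37.1.3]{L}. One sees on generators that $T_i$ commutes with the bar and
acts on degrees by $s_i$. Hence it also preserves the product $\circ$. The $T_i$
inherit the braid relations from \cite[39.4.3]{L}, so
$T_w=T_{i_1}\cdots T_{i_m}$ does not depend on $\ii\in R(w)$.

\begin{lemma}[Lusztig]\label{lem:T}\leavevmode
\begin{enumerate}[\rm(a)]
\item $U_i=\ker\partial_i$, $T_i(U_i)=\ker\dop$ and
$U^+=\sum_{a\ge0}E_i^aT_i(U_i)$.
\item The algebra $U_i$ is generated by the $E_{j,l}^*$ with $j\ne i$ and
$0\le l\le-a_{ij}$. If $k+l=-a_{ij}$, then $T_i(E_{j,l}^*)=E_{j,k}$.
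\item If $(i_1,\dots,i_k)$ is reduced, then
$T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})\in U^+$ and
$T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}(F_{i_k})\in U_q(\lie b^-)$.
\end{enumerate}
\end{lemma}

Parts (a) and (b) are \cite[37.2.5, 38.1.1--38.1.3, 38.1.6]{L}, and (c) is
\cite[40.1.2, 37.2.4]{L}. To compare scalars in (b), note that
$E_{j,k}=(q_j-q_j^{-1})v^{\frac12k(l+1)}f(i,j;k)$ in Lusztig's notation, that
$T'_{i,-1}(f(i,j;l)^*)=f(i,j;k)$, and that $|E_{j,l}^*|=l-k$.

\subsection{The bilinear form and the basis}
Let $(\cdot,\cdot)_L$ be the symmetric form of \cite[1.2.3]{L} on $U^+$, with
$\theta_i=E_i^{\la1\ra}$. Let $U_\ZZ$ be the $\ZZ[q^{\pm1}]$-algebra generated by
the $E_i^{\la n\ra}$. Let $y\mapsto\tilde y$ be the ring automorphism of $U^+$
that fixes the $E_i^{\la1\ra}$ and inverts $q^{\frac12}$. The canonical basis
$\Bcan$ has the following properties \cite[14.2.3, 14.3.2, 14.4.3]{L}.
\begin{enumerate}[(C1)]
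\item It is a homogeneous $\ZZ[q^{\pm1}]$-basis of $U_\ZZ$, stable under $*$ and
fixed pointwise by $y\mapsto\tilde y$.
\item $(y,y')_L\in\delta_{y,y'}+\widehat\mm$ for $y,y'\in\Bcan$.
\item Each $U^+E_i^n$ is spanned by a subset of $\Bcan$. Right multiplication by
$E_i^{\la n\ra}$ maps the induced basis of $U^+/U^+E_i$ bijectively onto that of
$U^+E_i^n/U^+E_i^{n+1}$.
\end{enumerate}

For $\gamma=\sum n_i\alpha_i$ put
$\mu(\gamma)=q^{\frac14(\gamma,\gamma)+\frac12\sum n_id_i}$. The form of
\cite{BG} is $\frm xy=\mu(\gamma)^{-1}(x,y)_L$ on $U^+_\gamma$, with different
degrees orthogonal. The \emph{upper global basis} $\Bup$ is the basis dual to
$\Bcan$ under this form. Let $U^\ZZ$ be its $\ZZ[q^{\pm1}]$-span, that is, the
lattice dual to $U_\ZZ$. For $x\in U^+_\gamma$ put
$N(x)=\mu(\gamma)^{-1}\frm xx$.

Since $\mu(\gamma+\gamma')=q^{\frac12(\gamma,\gamma')}\mu(\gamma)\mu(\gamma')$,
the identities of \cite[1.2.3, 1.2.8, 1.2.13]{L} become
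\begin{gather}
\frm{x}{yE_i^{\la n\ra}}=\frm{\partial_i^{(n)}(x)}{y},\qquad
\frm{x}{E_i^{\la n\ra}y}=\frm{(\dop)^{(n)}(x)}{y},\label{eq:adj}\\
\frm{x^*}{y^*}=\frm xy,\qquad
\frm{x\circ x'}{y}=\sum\frm{x}{y_{(1)}}\frm{x'}{y_{(2)}}.\label{eq:coprod}
\end{gather}
Here $y\mapsto\sum y_{(1)}\otimes y_{(2)}$ is the braided coproduct, which maps
$U_\ZZ$ to $U_\ZZ\otimes U_\ZZ$ by \cite[1.4.2]{L}.

\begin{lemma}\label{lem:B}\leavevmode
\begin{enumerate}[\rm(a)]
\item Each $\ker\partial_i^n$ is spanned by a subset of $\Bup$, and
$\partial_i^{(n)}$ maps $\{b\in\Bup:\ell_i(b)=n\}$ bijectively onto
$\Bup\cap\ker\partial_i$. The same holds for $\dop$ and $\ell_i^{op}$.
\item The elements of $\Bup$ are bar-invariant, and
$U^\ZZ\circ U^\ZZ\subset U^\ZZ$.
\item $N(b)\in1+\widehat\mm$ for $b\in\Bup$. If $x\in U^\ZZ$ is homogeneous and
$N(x)\in1+\widehat\mm$, then all coordinates of $x$ in $\Bup$ except one lie in
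$\mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, $\ker\partial_i^n=(U^+E_i^n)^\perp$, and
$\partial_i^{(n)}:\ker\partial_i^{n+1}/\ker\partial_i^n\to\ker\partial_i$ is the
transpose of the map in (C3). This gives (a) for $\partial_i$. For $\dop$ apply
$*$, which preserves $\Bup$ by (C1) and \eqref{eq:coprod}.

Since the $\partial_i$ commute with the bar, \eqref{eq:adj} gives
$\frm{\bar x}{\tilde y}=\overline{\frm xy}$ for monomials $y$ in the
$E_i^{\la1\ra}$, hence for all $y$. Now (b) follows from (C1) and
\eqref{eq:coprod}.

The matrix $\mu(\gamma)^{-1}\frm b{b'}$, where $b,b'\in\Bup$ have degree
$\gamma$, is the inverse of the matrix in (C2). So it is congruent to the
identity modulo $\widehat\mm$. Let $q^d$ be the highest power of $q$ in the
coordinates of $x$, and let $z_b\in\ZZ$ be its coefficient in the coordinate at
$b$. Then $N(x)\in q^{2d}(\sum z_b^2+\widehat\mm)$. Thus $d=0$ and
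$\sum z_b^2=1$, which proves (c).
\end{proof}

\section{Lifts and proof of Theorem~\ref{thm:Ti}}

Throughout this section $i\in I$ is fixed.

\subsection{An inequality}
For $c\in\ZZ$ define an operator $D_c$ on $U^+$ by
\[
D_c(y)=\frac{v^{\frac c2}\,yE_i-v^{-\frac c2}\,E_iy}{v-v^{-1}}.
\]
These operators commute, because left and right multiplications do. Also
$D_c(y^*)^*=-D_{-c}(y)$. For homogeneous $y$, \eqref{eq:leib} gives
\begin{align}
\partial_i^{(p+1)}D_c(y)&=\bigl[\tfrac12(c-|y|)+p\bigr]\,\partial_i^{(p)}(y)
&&\text{if }\partial_i^{p+1}(y)=0,\label{eq:D}\\
(\dop)^{(n+1)}D_c(y)&=\bigl[\tfrac12(c+|y|)-n\bigr]\,(\dop)^{(n)}(y)
&&\text{if }(\dop)^{n+1}(y)=0.\label{eq:Dop}
\end{align}

\begin{lemma}\label{lem:ineq}
Every nonzero homogeneous $y\in U^+$ satisfies $\ell_i(y)+\ell_i^{op}(y)\ge|y|$.
\end{lemma}

\begin{proof}
Suppose that $y$ is a counterexample of degree $\gamma$. Put $p=\ell_i(y)$,
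$n=\ell_i^{op}(y)$ and $y_1=D_{|y|-2p}(y)$. By \eqref{eq:D} and \eqref{eq:Dop},
\[
\partial_i^{(p+1)}(y_1)=0,\qquad
(\dop)^{(n+1)}(y_1)=\bigl[\,|y|-p-n\bigr](\dop)^{(n)}(y)\ne0.
\]
So $\ell_i(y_1)\le p$, $\ell_i^{op}(y_1)=n+1$ and $|y_1|=|y|+2$. Hence $y_1$ is
again a counterexample. By iteration we obtain, for every $k$, a nonzero $y_k$
of degree $\gamma+k\alpha_i$ with $\ell_i(y_k)\le p$. Then
$\partial_i^{\ell_i(y_k)}(y_k)$ is a nonzero element of $\ker\partial_i=U_i$ of
degree $\gamma+r\alpha_i$, where $r\ge k-p$. Its image under $T_i$ lies in
$U^+$, so $s_i\gamma-r\alpha_i\in Q^+$. This is false for large $k$.
\end{proof}

\subsection{Lifts and proof of Theorem~\ref{thm:formula}}\label{subs:lifts}

\begin{definition}
Let $x\in U_i$ be homogeneous of degree $\gamma$, and let $p,n\ge0$ satisfy
$n-p=|x|$. A \emph{$(p,n)$-lift} of $x$ is an element
$y\in U^+_{\gamma+p\alpha_i}$ such that
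\[
\partial_i^{(p)}(y)=x,\qquad (\dop)^{(n)}(y)=T_i(x).
\]
\end{definition}

By Lemma~\ref{lem:T}(a), a $(p,n)$-lift satisfies
\begin{equation}\label{eq:lift}
\partial_i^{p+1}(y)=0,\qquad(\dop)^{n+1}(y)=0,\qquad |y|=p+n.
\end{equation}

\begin{lemma}\label{lem:lift}
Every homogeneous $x\in U_i$ has a $(p,p+|x|)$-lift for all large $p$.
\end{lemma}

\begin{proof}
\emph{Products.} Let $y$ be a $(p,n)$-lift of $x$ and $y'$ a $(p',n')$-lift of
$x'$. By \eqref{eq:lift}, only one term of each sum in \eqref{eq:leib} survives:
\begin{align*}
\partial_i^{(p+p')}(yy')&=v^{\frac12(p|y'|-p'|y|)}xx'
=v^{\frac12(pn'-p'n)}xx',\\
(\dop)^{(n+n')}(yy')&=v^{\frac12(n'|y|-n|y'|)}T_i(x)T_i(x')
=v^{\frac12(pn'-p'n)}T_i(xx').
\end{align*}
The two powers of $v$ agree, so $v^{\frac12(p'n-pn')}yy'$ is a
$(p+p',n+n')$-lift of $xx'$.

\emph{Sums.} The element $E_i$ is a $(1,1)$-lift of $1$. So an element with a
$(p,n)$-lift also has a $(p+1,n+1)$-lift. For fixed $\gamma$ and $p$ the
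definition of a lift is linear in the pair $(x,y)$. By Lemma~\ref{lem:T}(b), it
remains to lift each generator $E_{j,l}^*$.

\emph{Generators.} Let $h=-a_{ij}=k+l$ and put
\[
P_k=\frac1{[k]!}\prod_{t=0}^{k-1}D_{h-2t},\qquad P_l^{op}(z)=P_l(z^*)^*.
\]
By the $q$-binomial theorem, \eqref{eq:gen} says that $E_{j,k}=P_k(E_j)$. Since
$P_k$ and $P_l^{op}$ commute, the element $y_{k,l}=P_kP_l^{op}(E_j)$ satisfies
\[
y_{k,l}=P_k(E_{j,l}^*),\qquad y_{k,l}^*=y_{l,k}.
\]
Start from $E_{j,l}^*\in\ker\partial_i$ and apply $D_h,D_{h-2},\dots$ in turn.
At step $t=0,\dots,k-1$ we can use \eqref{eq:D} with $p=t$, $c=h-2t$ and
$|y|=l-k+2t$, and the scalar there is $[k-t]$. These scalars multiply to $[k]!$,
so $\partial_i^{(k)}(y_{k,l})=E_{j,l}^*$. Exchanging $k$ and $l$ and applying
$*$ gives
\[
(\dop)^{(l)}(y_{k,l})=E_{j,k}=T_i(E_{j,l}^*).
\]
Thus $y_{k,l}$ is a $(k,l)$-lift of $E_{j,l}^*$.
\end{proof}

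\begin{proof}[Proof of Theorem~\ref{thm:formula}]
A $(p,n)$-lift of $x$ has all the required properties, so only uniqueness
remains. The difference $z$ of two solutions satisfies $\partial_i^p(z)=0$,
$(\dop)^{n+1}(z)=0$ and $|z|=p+n$. If $z\ne0$, then
$\ell_i(z)+\ell_i^{op}(z)<|z|$, contrary to Lemma~\ref{lem:ineq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Ti}}\label{subs:pfTi}
Let $b\in\Bup\cap U_i$. Take $p$, $n$ and $y$ as in Theorem~\ref{thm:formula}
for $x=b$, and expand $y$ in $\Bup$. By Lemma~\ref{lem:B}(a), every $b'$ that
occurs is killed by $\partial_i^{p+1}$ and by $(\dop)^{n+1}$, and
$\partial_i^{(p)}(b')\in\Bup\cup\{0\}$. As $\partial_i^{(p)}(y)=b$, one of these
$b'$ satisfies $\partial_i^{(p)}(b')=b$. The uniqueness in
Theorem~\ref{thm:formula} gives $y=b'$. Therefore $T_i(b)=(\dop)^{(n)}(b')$.
This element is nonzero, so $\ell_i^{op}(b')=n$, and $T_i(b)\in\Bup$ by
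Lemma~\ref{lem:B}(a).\qed

\begin{remark}
The argument applies to any homogeneous basis of $U^+$ that satisfies
Lemma~\ref{lem:B}(a) for the given $i$.
\end{remark}

\section{Proofs of the main results}

Fix $w\in W$ and $\ii=(i_1,\dots,i_m)\in R(w)$. Since $T_w$ commutes with the
bar, $U_q(w)$ is a bar-stable subalgebra of $U^+$.

\subsection{A spanning set for \texorpdfstring{$U_q(w)$}{Uq(w)}}

\begin{lemma}\label{lem:span}
The $X_\ii^\ba$ span $U_q(w)$.
\end{lemma}

\begin{proof}
We have $T_i^{-1}(E_i)=q_iK_iF_i$. So Lemma~\ref{lem:T}(c) gives
$X_{\ii,k}\in U^+$ and
\[
T_w^{-1}(X_{\ii,k})=T_{i_m}^{-1}\cdots T_{i_{k+1}}^{-1}(q_{i_k}K_{i_k}F_{i_k})
\in U_q(\lie b^-).
\]
Hence $X_\ii^\ba\in U_q(w)$. Conversely, $U^+\subset\sum_aE_i^aT_i(U^+)$ by
Lemma~\ref{lem:T}(a). Using this for $i=i_1,\dots,i_m$ in turn, we can write any
$x\in U^+$ as $\sum_\ba X_\ii^\ba\,T_w(x_\ba)$ with $x_\ba\in U^+$. Then
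\[
T_w^{-1}(x)=\sum_\ba T_w^{-1}(X_\ii^\ba)\,x_\ba,\qquad
T_w^{-1}(X_\ii^\ba)\in U_q(\lie b^-).
\]
If $x\in U_q(w)$, the left side lies in $U_q(\lie b^-)$. Since
$U_q(\lie g)=U_q(\lie b^-)\otimes U^+$, the equality persists when each $x_\ba$
is replaced by its component of degree $0$, which is a scalar. Now apply $T_w$.
\end{proof}

\subsection{Expansion of the monomials in \texorpdfstring{$\Bup$}{Bup}}
Fix $i\in I$. For $b\in\Bup\cap\ker\dop$ and $a\ge0$, Lemma~\ref{lem:B}(a)
provides a unique $b[a]\in\Bup$ with $\ell_i^{op}(b[a])=a$ and
$(\dop)^{(a)}(b[a])=b$.

\begin{lemma}\label{lem:step}
We have $(\dop)^{(a)}(E_i^a\circ b)=b$ and
\[
E_i^a\circ b\in b[a]+\sum_{b'\in\Bup:\ \ell_i^{op}(b')<a}\mm\,b'.
\]
\end{lemma}

\begin{proof}
Let $x=E_i^a\circ b=v^{\frac12a|b|}E_i^ab$. The first claim follows from
\eqref{eq:leib}. It shows that $(\dop)^a$ kills $x-b[a]$, so $x-b[a]$ is a
combination of elements $b'$ with $\ell_i^{op}(b')<a$. Next, $E_i^a\in U^\ZZ$
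because $\frm{E_i^a}{E_i^{\la a\ra}}=1$, and so $x\in U^\ZZ$ by
Lemma~\ref{lem:B}(b). By \eqref{eq:adj} and the definition of $\mu$,
\[
\frm xx=v^{\frac12a|b|}\prod_{t=1}^a(v^t-v^{-t})\,\frm bb,\qquad
\mu(\deg x)=v^{\frac12a|b|+\frac12a(a+1)}\mu(\deg b).
\]
Thus $N(x)=N(b)\prod_{t=1}^a(1-v^{-2t})\in1+\widehat\mm$. The coordinate of $x$
at $b[a]$ is $1$, so all the others lie in $\mm$ by Lemma~\ref{lem:B}(c).
\end{proof}

Order $\ZZ_{\ge0}^m$ lexicographically, starting from the left.

\begin{proposition}\label{prop:main}
There are distinct elements $b_{\ii,\ba}\in\Bup$, $\ba\in\ZZ_{\ge0}^m$, such
that
\begin{equation}\label{eq:tri}
X_\ii^\ba\in b_{\ii,\ba}+\sum_{\ba'<\ba}\mm\,b_{\ii,\ba'},\qquad
b_{\ii,\ba}\in X_\ii^\ba+\sum_{\ba'<\ba}\mm\,X_\ii^{\ba'}.
\end{equation}
\end{proposition}

\begin{proof}
Only finitely many $X_\ii^\ba$ have a given degree. So the second relation
follows from the first by inverting a unitriangular matrix.

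We use induction on $m$, the case $m=0$ being trivial. Write $\ii=(i,\ii')$ and
$\ba=(a,\bc)$, so that $X_\ii^{(a,\bc)}=E_i^a\circ T_i(X_{\ii'}^{\bc})$. Put
\[
Y_{a,\bc}=E_i^a\circ T_i(b_{\ii',\bc}).
\]
By \eqref{eq:tri} for $\ii'$ and Lemma~\ref{lem:span}, these elements lie in
$U_q(w)$ and span it, and
\begin{equation}\label{eq:XY}
X_\ii^{(a,\bc)}\in Y_{a,\bc}+\sum_{\bc'<\bc}\mm\,Y_{a,\bc'}.
\end{equation}
In particular $T_i(b_{\ii',\bc})=Y_{0,\bc}\in U^+$. By Theorem~\ref{thm:Ti} and
Lemma~\ref{lem:T}(a), the $Y_{0,\bc}$ are distinct elements of
$\Bup\cap\ker\dop$. Define
\[
b_{\ii,(a,\bc)}=Y_{0,\bc}[a].
\]
These are distinct elements of $\Bup$. In view of \eqref{eq:XY}, it suffices to
prove that
\begin{equation}\label{eq:Yb}
Y_{a,\bc}\in b_{\ii,(a,\bc)}+\sum_{k<a,\ \bc'}\mm\,b_{\ii,(k,\bc')}.
\end{equation}

We do this by induction on $a$. By Lemma~\ref{lem:step},
$Y_{a,\bc}=b_{\ii,(a,\bc)}+\sum f_{b'}b'$, where $f_{b'}\in\mm$ and
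$\ell_i^{op}(b')<a$. The element
\[
Z=Y_{a,\bc}-\overline{Y_{a,\bc}}=\sum(f_{b'}-\overline{f_{b'}})\,b'
\]
lies in $U_q(w)$ and is killed by $(\dop)^a$. Write $Z$ as a combination of the
$Y_{k,\bc'}$. Only indices $k<a$ occur. Indeed, if $k$ is the largest index that
occurs, then $(\dop)^{(k)}(Z)$ is a nontrivial combination of the linearly
independent elements $Y_{0,\bc'}$, and so $k<a$.

By the induction hypothesis \eqref{eq:Yb}, $Z$ is therefore a combination of the
$b_{\ii,(k,\bc')}$ with $k<a$. For every other $b'\in\Bup$ we get
$f_{b'}=\overline{f_{b'}}$, and hence $f_{b'}=0$. This proves \eqref{eq:Yb}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exist}, \ref{thm:incl}, \ref{thm:Tw} and Corollary~\ref{cor:kim}}\label{subs:main}
By Lemma~\ref{lem:span} and \eqref{eq:tri}, the elements $b_{\ii,\ba}\in\Bup$ of
Proposition~\ref{prop:main} form a basis of $U_q(w)$. So they exhaust
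$\Bup\cap U_q(w)$, and
\[
\bigoplus_\ba\A X_\ii^\ba=\bigoplus_\ba\A b_{\ii,\ba}=U_q(w)\cap\A U^\ZZ.
\]
The right side does not depend on $\ii$ and is an $\A$-algebra by
Lemma~\ref{lem:B}(b). The left side shows that this algebra is generated by the
$X_{\ii,k}$. Hence it is $U^\A(w)$.

The element $b_{\ii,\ba}$ has the two properties required in
Theorem~\ref{thm:exist}, by Lemma~\ref{lem:B}(b) and \eqref{eq:tri}. The
difference of two elements with these properties is bar-invariant and lies in
$\sum\mm X_\ii^{\ba'}=\sum\mm\,b_{\ii,\ba'}$, so it is zero. This proves
Theorems~\ref{thm:exist} and~\ref{thm:incl} and Corollary~\ref{cor:kim}.

Finally, suppose that $\ell(ww')=\ell(w)+\ell(w')$ and let $\ii'\in R(w')$. Then
$\mathbf j=(\ii,\ii')\in R(ww')$, and
\[
X_\ii^\ba=X_{\mathbf j}^{(\ba,0)},\qquad
T_w(X_{\ii'}^{\ba'})=X_{\mathbf j}^{(0,\ba')}.
\]
Since $T_w$ commutes with the bar, the uniqueness in Theorem~\ref{thm:exist}
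gives
\[
b_{\ii,\ba}=b_{\mathbf j,(\ba,0)},\qquad
T_w(b_{\ii',\ba'})=b_{\mathbf j,(0,\ba')}.
\]
This proves Theorem~\ref{thm:Tw}.\qed

\section{An example}
Let $\lie g=\lie{sl}_3$ and $i=1$. Put
\[
E_{12}=T_1(E_2)=\frac{q^{\frac12}E_2E_1-q^{-\frac12}E_1E_2}{q-q^{-1}},\qquad
E_{21}=E_{12}^*.
\]
The algebra $U_1$ is generated by $E_2$ and $E_{21}$. The element $E_{12}$ is a
$(1,0)$-lift of $E_2$, and $E_{21}$ is a $(0,1)$-lift of itself. Their product
$y=E_{12}E_{21}$ is a $(1,1)$-lift:
\[
\partial_1(y)=q^{\frac12}E_2E_{21},\qquad
\partial_1^{op}(y)=q^{\frac12}E_{12}E_2=T_1(q^{\frac12}E_2E_{21}).
\]
For $\ii=(1,2,1)$ the $X_{\ii,k}$ are $E_1,E_{12},E_2$, and
\[
X_\ii^{(1,0,1)}=q^{-\frac12}E_1E_2=E_{21}+q^{-1}E_{12}.
\]
Here the element $Z$ from the proof of Proposition~\ref{prop:main} is
$(q^{-1}-q)E_{12}$. It involves only $b_{\ii,(0,1,0)}=E_{12}$, and
$b_{\ii,(1,0,1)}=E_{21}$.

\begin{thebibliography}{99}

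\bibitem{Ba} P.~Baumann, \emph{Weyl group action and semicanonical bases},
arXiv:1104.0907.

\bibitem{BKK} P.~Baumann, J.~Kamnitzer and A.~Knutson, \emph{The
Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math.
\textbf{227} (2021), 1--101.

\bibitem{BCP} J.~Beck, V.~Chari and A.~Pressley, \emph{An algebraic
characterization of the affine canonical basis}, Duke Math. J. \textbf{99}
(1999).

\bibitem{BG0} A.~Berenstein and J.~Greenstein, \emph{Double canonical bases},
arXiv:1411.1391.

\bibitem{BG} A.~Berenstein and J.~Greenstein, \emph{Canonical bases of quantum
Schubert cells and their symmetries}, arXiv preprint, July 2016.

\bibitem{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal
bases}, Duke Math. J. \textbf{89} (1997).

\bibitem{Kim} Y.~Kimura, \emph{Quantum unipotent subgroup and dual canonical
basis}, Kyoto J. Math. \textbf{52} (2012); arXiv:1010.4242.

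\bibitem{Kim2} Y.~Kimura, \emph{Remarks on quantum unipotent subgroup and dual
canonical basis}, arXiv:1506.07912.

\bibitem{L} G.~Lusztig, \emph{Introduction to quantum groups}, Progress in
Mathematics, vol.~110, Birkh\"auser, Boston, 1993.

\bibitem{L96} G.~Lusztig, \emph{Braid group action and canonical bases}, Adv.
Math. \textbf{122} (1996), 237--261.

\bibitem{S} Y.~Saito, \emph{PBW basis of quantized universal enveloping
algebras}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 209--232.

\bibitem{T} T.~Tanisaki, \emph{Modules over quantized coordinate algebras and
PBW-bases}, J. Math. Soc. Japan \textbf{69} (2017).

\bibitem{TW} P.~Tingley and B.~Webster, \emph{Mirkovi\'c--Vilonen polytopes and
Khovanov--Lauda--Rouquier algebras}, Compos. Math. \textbf{152} (2016).

\end{thebibliography}

\end{document}
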